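# Global existence for the motion of a compressible liquid with free surface boundary and cavitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindblad proved that a compressible liquid body in vacuum moves smoothly for a short time if the pressure increases into the liquid at the surface. This physical condition need not persist. We follow the motion for all time in the nonrelativistic form of Christodoulou's two-phase model, in which the liquid turns into dust when its pressure reaches zero. For an open set of Lindblad's data, with no symmetry, the physical condition is lost at every surface particle, the whole body cavitates, and the dust disperses. The resulting global solution is unique among all weak solutions whose energy does not exceed its initial value. The open set contains data near the state of rest of a body of any shape, and data near Dirichlet's contracting rotating spheroids.

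## 1. Introduction

We study Euler's equations in $\mathbb R^n$, $n\ge2$,
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\nabla p(\rho)=0, \tag{1.1}
$$
for a bounded body of liquid in vacuum. The pressure is smooth on $[1,\infty)$, and in suitable units
$$
p(1)=0,\qquad p'(1)=1,\qquad p'(\rho)>0\quad\text{for }\rho\ge1. \tag{1.2}
$$
The surface is carried by the flow and $p=0$ on it. Lindblad [L] proved local existence of smooth solutions under the physical condition
$$
\nabla_Np<0\quad\text{on the surface}, \tag{1.3}
$$
where $N$ is the exterior normal.

The question we take up is what happens afterwards. Nothing in the equations keeps the pressure positive, and with the opposite sign in (1.3) one meets the Rayleigh–Taylor instability, see Ebin [E]. A theory for all time must therefore say what the liquid does when the pressure reaches zero. In Christodoulou's two-phase model [C1] it cavitates and becomes dust:
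$$
p(\rho)=0\quad\text{for }0\le\rho\le1. \tag{1.4}
$$
With this convention (1.1) describes liquid, dust and vacuum together.

Let $h(\rho)=\int_1^\rho p'(r)\,dr/r$ be the enthalpy and $Q(\rho)=\int_1^\rho h(r)\,dr$ the internal energy. Both vanish for $\rho\le1$. We assume
$$
p(\rho)\le C(\rho+Q(\rho)), \tag{1.5}
$$
which holds if $p=(\rho^\gamma-1)/\gamma$ for $\rho\ge1$, with $\gamma\ge1$. An *admissible solution* is a distribution solution of the initial value problem for (1.1), with $0\le\rho\in L^\infty_tL^1_x$, whose energy $\int(\frac12\rho|v|^2+Q(\rho))\,dx$ is at most its initial value for almost every $t$.

The local theory has been extended by Trakhinin [T], Coutand, Hole and Shkoller [CHS], Lindblad and Luo [LL], and Ginsberg, Lindblad and Luo [GLL]. Luo and Zhang [LZ] recently proved Hadamard well posedness at low regularity. In the absence of surface tension all these results require a positive lower bound for $-\nabla_Np$. For incompressible liquids, loss of (1.3) in finite time was found by Sideris [Si] for affine motions and by Su [Su] for water waves with point vortices.

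For a gas there are open sets of global expanding solutions, by Serre [Sr] and Grassin [Gr], and with a physical vacuum boundary by Hadžić and Jang [HJ] and Shkoller and Sideris [SS]. These rely on the decay of the density, which is impossible for a liquid. The phase boundaries of the two-phase model were studied in general relativity, in spherical symmetry, by Christodoulou [C1, C2] and Christodoulou and Lisibach [CLi]. We know of no earlier open set of data for a bounded compressible liquid for which the motion has been determined for all time.

To state the results we use Lagrangian coordinates. Let $\Omega\subset\mathbb R^n$ be smooth, bounded and connected. Let $w$ be a smooth defining function, with $w>0$ in $\Omega$ and $|\nabla w|=1$ on $\partial\Omega$. Write $x(t,y)$ for the position of the particle $y\in\overline\Omega$, and set $F=\partial x/\partial y$, $J=\det F$ and $e(h)=\ln\rho$. In the liquid the equations are
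$$
x_{tt}+F^{-T}\nabla h=0,\qquad \partial_t\big(e(h)+\ln J\big)=0,\qquad h=wH, \tag{1.6}
$$
with $H$ smooth. Here $\nabla=\nabla_y$.

Let $\mathcal X$ be the set of smooth data $(x_0,v_0,h_0)$ such that $x_0$ is an orientation preserving embedding, $h_0=wH_0$ with $H_0>0$ on $\overline\Omega$, and the compatibility conditions hold. The last means that every $\partial_t^kh|_{t=0}$, computed from the equations, vanishes on $\partial\Omega$. These are the data of [L] with positive pressure in the interior. We give $\mathcal X$ the $C^\infty$ topology.

**Theorem 1.1.** *Assume (1.2), (1.4) and (1.5). For every $\Omega$ there is a nonempty open set $\mathcal O\subset\mathcal X$ such that the following hold for all data in $\mathcal O$.*

*(i) There is an admissible solution of (1.1) for $0\le t<\infty$. It conserves energy, and its density and velocity are Lipschitz continuous in the body.*

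*(ii) It is the only admissible solution with these data on any interval $[0,T]$.*

*(iii) There is a smooth function $\tau>0$ on $\overline\Omega$ such that the particle $y$ is liquid for $t<\tau(y)$ and is dust with constant velocity $V(y)$ for $t>\tau(y)$. The solution is smooth on each side of $t=\tau(y)$, up to this hypersurface and up to the free surface. For $y\in\partial\Omega$, $\nabla_Np$ has a simple zero at $t=\tau(y)$.*

*(iv) $V$ is an embedding, $x(t,y)/t\to V(y)$, and $\rho=O(t^{-n})$ as $t\to\infty$.*

The set $\mathcal O$ is defined as follows. We require that (1.6) has a smooth solution with $J>0$ on $\{0\le t\le\tau(y)\}$, for a smooth $\tau>0$, and that
$$
H>0\ \text{ for }t<\tau,\qquad H=0\ \text{ and }\ H_t<0\ \text{ for }t=\tau, \tag{1.7}
$$
$$
|F^{-T}\nabla\tau|<1\quad\text{for }t=\tau. \tag{1.8}
$$
Condition (1.8) says that the cavitation front is supersonic. Set $V(y)=x_t(\tau(y),y)$ and $S=(\partial_yV)F^{-1}|_{t=\tau}$, and continue the motion by
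$$
x(t,y)=x(\tau(y),y)+(t-\tau(y))V(y),\qquad t\ge\tau(y). \tag{1.9}
$$
Finally we require that the body neither meets itself nor is compressed again. Precisely, for some $c>0$,
$$
|x(t,y)-x(t,y')|\ge c(1+t)|y-y'|,\qquad t\ge0, \tag{1.10}
$$
$$
\partial_s\det(I+sS)\ge c\,(w+s+s^{n-1}),\qquad s\ge0. \tag{1.11}
$$

No smallness is needed to prove that $\mathcal O$ is open. The next two theorems exhibit data in it. We write $\det(I+sS)=\sum_k\sigma_k(S)s^k$.

**Theorem 1.2.** *Let $(v,h)$ be a smooth solution on $\mathbb R\times\overline\Omega$ of the linear acoustic equations*
$$
v_t+\nabla h=0,\qquad h_t+\operatorname{div}v=0,\qquad h=wH.
$$
*Suppose that (1.7) holds in $t\ge0$, with $\tau>0$ and $|\nabla\tau|<1$. Suppose also that $V(y)=v(\tau(y),y)$ satisfies, on $\overline\Omega$,*
$$
\sigma_k(\partial V)>0\ \ (2\le k\le n),\qquad |y-y'+s(V(y)-V(y'))|\ge c(1+s)|y-y'|\ \ (s\ge0). \tag{1.12}
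$$
*Then there are $m$ and $\delta>0$ such that, for all small $\varepsilon>0$, the data in $\mathcal X$ with*
$$
\big\|(x_0-\mathrm{id},v_0,h_0)-\varepsilon\,(0,v(0),h(0))\big\|_{C^m}<\delta\varepsilon \tag{1.13}
$$
*form a nonempty subset of $\mathcal O$. Such $(v,h)$ exist for every $\Omega$.*

In Theorem 1.2 the liquid lasts for about one period of sound. It can also last arbitrarily long and undergo a large deformation first. Let $\Omega$ be the unit ball in $\mathbb R^3$ and $w=(1-|y|^2)/2$. The affine motions of an incompressible liquid, see Dirichlet [Di] and [Si], are
$$
x=A(t)y,\qquad h=\lambda(t)w,\qquad A''=\lambda A^{-T},\qquad \det A=1. \tag{1.14}
$$

**Theorem 1.3.** *Suppose that in (1.14) we have $\lambda>0$ on $[0,t_*)$, where $t_*>0$, and $\lambda(t_*)=0>\lambda'(t_*)$. Then for every small $\mu>0$ there are data in $\mathcal O$ whose solutions satisfy, as $\mu\to0$,*
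$$
\mu\tau\to t_*,\qquad x(t/\mu,y)\to A(t)y,\qquad \mu^{-2}h(t/\mu,y)\to\lambda(t)w\quad\text{in }C^\infty_{\rm loc}([0,t_*)\times\overline\Omega).
$$
*The hypothesis holds for every spheroid that rotates about its axis, has positive pressure, and contracts towards the axis.*

We add some remarks on the scope of these results. They concern an open set of data and not all data. In general the front does not remain supersonic and shocks are expected, as in [C2, CLi]. As in [L], gravity is left out. Rotation is essential: on $\partial\Omega$ we have $S=\partial_xv$ and $\operatorname{tr}S=0$ by Lemma 2.1, so (1.11) forces $\operatorname{tr}S^2<0$, which is impossible for a symmetric matrix.

The main difficulty in the proof is that the free boundary problem has to be solved up to and including the time when (1.3) fails. This time is unknown and varies from particle to particle. We prove tame estimates in which $a=-\nabla_Np$ is only assumed to satisfy $a\ge0$ and $D_ta\le Ca$, where $D_t$ is the material derivative. They hold up to a supersonic final surface and are uniform in the speed of sound. We then apply the Nash–Moser theorem with the final surface depending on the unknown. The same one-sided inequality gives uniqueness, although the energy is not strictly convex.

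Several ingredients are borrowed. The continuation as dust across a spacelike front is from [C1]. The good unknown is due to Alinhac [A]. The divergence free tangential vector fields and the use of the curl are from [L], and boundary commutators are turned into interior terms also in [T]. The relative energy method is due to Dafermos [Da] and DiPerna [DP], and it was used for gases with a vacuum boundary in [LXZ].

In section 2 we linearize the equations and in section 3 we prove the tame estimates. Section 4 contains the Nash–Moser argument. In section 5 we construct the global solution and show that $\mathcal O$ is open, and in section 6 we prove uniqueness. Theorems 1.2 and 1.3 are proved in sections 7 and 8.

## 2. The scaled Euler map and the linearized equation

Extend $e$ smoothly to negative $h$ with $e'>0$. Note that $e(0)=0$ and $e'(0)=1$. For parameters $\varepsilon\ge0$ and $|\mu|\le1$, and for $U=(X,H)$, set $h=wH$, $F=I+\varepsilon\,\partial_yX$, $J=\det F$, $\nabla_x=F^{-T}\nabla$ and
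$$
\Phi(U)=\Big(X_{tt}+\nabla_xh,\ \ \mu^2e'(\varepsilon\mu^2h)\,h_t+\operatorname{div}_xX_t\Big). \tag{2.1}
$$
The second component is $\partial_t$ of $\varepsilon^{-1}\big(e(\varepsilon\mu^2h)+\ln J\big)$, an expression which is smooth also at $\varepsilon=0$. If $\varepsilon,\mu>0$, then $\Phi(U)=0$ exactly when
$$
\big(y+\varepsilon X(\mu t,y),\ \varepsilon\mu^2h(\mu t,y)\big) \tag{2.2}
$$
solves (1.6). The case $\varepsilon=0$ is linear acoustics, and $\mu=0$ is the incompressible problem.

We allow an initial time $t_0\le0$ and write
$$
M=M_\tau=\{t_0\le t\le\tau(y),\ y\in\overline\Omega\},\qquad \Sigma=\{t=\tau(y)\},\qquad \Gamma=M\cap\{y\in\partial\Omega\}.
$$
A function is called *flat* if it is smooth and vanishes to infinite order at $t=t_0$.

**Lemma 2.1.** *Suppose that $\Phi(U)=0$ in $M$ and $H=0$ on $\Sigma$. Let $V=X_t(\tau(y),y)$, $S=(\partial_yV)F^{-1}$ and $\zeta=F^{-T}\nabla\tau$. Then on $\Sigma$*
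$$
S=\partial_xX_t+h_t\,\zeta\otimes\zeta,\qquad \operatorname{tr}S=-wH_t\,(\mu^2-|\zeta|^2). \tag{2.3}
$$

*Proof.* Since $h=0$ on $\Sigma$, we have $\nabla h=-h_t\nabla\tau$ there, so $X_{tt}=h_t\zeta$. Now use $\partial_yV=\partial_yX_t+X_{tt}\otimes\nabla\tau$ and $\operatorname{div}_xX_t=-\mu^2h_t$. ∎

For the solution (2.2), the matrix in (1.11) is $\varepsilon\mu$ times this $S$, and (1.8) becomes $|\zeta|<\mu$.

We next linearize $\Phi$ at any $U$ with $J>0$, not necessarily a solution. Let $\rho=\exp e(\varepsilon\mu^2h)$. For a variation $(\xi,\delta H)$, with $\delta h=w\,\delta H$, set
$$
W=\rho JF^{-1}\xi,\qquad q=\delta h-\varepsilon\,\xi\cdot\nabla_xh,\qquad \nu=-\nabla w.
$$
The variation of $\nabla_xh$ is $\nabla_xq+\varepsilon(\xi\cdot\nabla_x)\nabla_xh$. The variation of $\varepsilon^{-1}(e+\ln J)$ is
$$
\mu^2e'\delta h+\operatorname{div}_x\xi=\mu^2e'q+\rho^{-1}\operatorname{div}_x(\rho\xi)=\mu^2e'q+(\rho J)^{-1}\operatorname{div}W,
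$$
where the last divergence is taken in $y$. Hence, for flat functions, the equation $\Phi'(U)(\xi,\delta H)=(k_1,k_2)$ is equivalent to
$$
\begin{aligned}
GW_{tt}+\nabla q&=B_1W_t+B_0W+f&&\text{in }M,\\
\mu^2\kappa q+\operatorname{div}W&=g&&\text{in }M,\\
q&=\alpha\,W\cdot\nu&&\text{on }\Gamma.
\end{aligned} \tag{2.4}
$$
Here $f=F^Tk_1$, $g=\rho J\int_{t_0}^tk_2\,dt$, and
$$
G=\frac{F^TF}{\rho J},\qquad \kappa=\rho Je',\qquad \alpha=\frac{\varepsilon H}{\rho J}. \tag{2.5}
$$
The matrices $B_0,B_1$ are smooth functions of the parameters and of the derivatives of $U$ of order at most three. The boundary condition in (2.4) says that $\delta h=0$ on $\Gamma$.

## 3. Tame estimates without a lower bound in the physical condition

We consider (2.4) with arbitrary smooth coefficients, $G$ being symmetric. Let
$$
N_j=1+\|(G,B_0,B_1,\kappa,\alpha)\|_{C^{j+2}(M)}+\|\tau\|_{C^{j+2}}.
$$
We assume that for some $K$
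$$
N_0\le K,\qquad G\ge K^{-1},\qquad \kappa\ge K^{-1},\qquad \tau-t_0\ge K^{-1}, \tag{3.1}
$$
$$
\alpha\ge0\ \text{ and }\ \alpha_t\le K\alpha\ \text{ on }\Gamma,\qquad \nabla\tau\cdot G^{-1}\nabla\tau\le\mu^2\kappa\ \text{ on }\Sigma. \tag{3.2}
$$
The domains $M$ are then uniformly Lipschitz, so the Sobolev and interpolation inequalities hold with uniform constants. In particular $N_iN_j\le CN_{i+j}$. Constants may depend on $K$, $\Omega$, $t_0$ and the order of differentiation, but not on $\mu$.

**Theorem 3.1.** *For flat $f,g$ the system (2.4) has a unique flat solution. There is $l=l(n)$ such that for all $m$*
$$
\|(W,q)\|_{C^m(M)}\le C\big(\|(f,g)\|_{C^{m+l}(M)}+N_{m+l}\|(f,g)\|_{C^l(M)}\big). \tag{3.3}
$$

We may assume that $\mu\ge0$. We first study the modified system
$$
GW_{tt}+\nabla q=B_1W_t+B_0W+f,\qquad \mu^2\kappa q+\operatorname{div}W=\mu g,\qquad q|_\Gamma=(\alpha W+\delta W_t)\cdot\nu, \tag{3.4}
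$$
where $\delta\ge0$ is a constant. The estimates will not depend on $\delta$.

For $\beta\ge1$ let $\|\phi\|_m=\sum_{|\gamma|\le m}\|e^{-\beta t}\partial_{t,y}^\gamma\phi\|_{L^2(M)}$. Integrating $\partial_t(e^{-2\beta t}\phi^2)$ over $M$ shows that
$$
\beta\|\phi\|_m\le\|\phi_t\|_m\qquad\text{for flat }\phi. \tag{3.5}
$$

**Lemma 3.2.** *If $B_0=B_1=0$ and $\beta\ge\beta_0(K)$, then a flat solution of (3.4) satisfies*
$$
\beta\big(\|W_t\|_0+\mu\|q\|_0\big)\le C\big(\|f\|_0+\|g_t\|_0\big),
$$
*with $C$ independent of $\beta$.*

*Proof.* Let $u=W_t$ and $\mathfrak e=\frac12u\cdot Gu+\frac12\mu^2\kappa q^2$. Then
$$
\partial_t\mathfrak e+\operatorname{div}(qu)=u\cdot f+\mu qg_t+\tfrac12u\cdot G_tu-\tfrac12\mu^2\kappa_tq^2.
$$
Multiply by $e^{-2\beta t}$ and integrate over $M$. The flux through $\Sigma$ is $\mathfrak e-q\,u\cdot\nabla\tau$. It is nonnegative, since $(u\cdot\nabla\tau)^2\le\mu^2\kappa\,u\cdot Gu$ by (3.2). With $\eta=W\cdot\nu$, the flux through $\Gamma$ is the integral over $\partial\Omega$ of
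$$
\int_{t_0}^\tau e^{-2\beta t}(\alpha\eta+\delta\eta_t)\eta_t\,dt
=\tfrac12e^{-2\beta t}\alpha\eta^2\Big|_{t=\tau}+\int_{t_0}^\tau e^{-2\beta t}\Big((\beta\alpha-\tfrac12\alpha_t)\eta^2+\delta\eta_t^2\Big)dt.
$$
This is also nonnegative if $\beta\ge K$. We discard both fluxes. What remains on the left is $2\beta\int e^{-2\beta t}\mathfrak e$, which absorbs the terms with $G_t$ and $\kappa_t$. ∎

The boundary energy has been discarded, so it is not available to control commutators on $\Gamma$. Instead we include them in the unknown.

**Lemma 3.3.** *For a flat solution of (3.4) let*
$$
E_m=\|W\|_m+\|W_t\|_m+\mu\|q\|_m,\qquad D_m=\|f\|_m+\|g\|_{m+1}.
$$
*If $\beta\ge\beta_m(K)$, then $E_m\le C\sum_{j\le m}N_{m-j}D_j$.*

*Proof.* Set
$$
R_m'=\sum_{j\le m}N_{m-j}D_j+\sum_{j<m}N_{m-j}E_j,\qquad R_m=E_m+R_m'.
$$
The constants in this proof do not depend on $\beta$.

*Tangential derivatives.* Let $\chi\in C_0^\infty(\Omega)$ equal $1$ outside a thin collar of $\partial\Omega$. Let $Z$ range over $\partial_t$ and the fields
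$$
(\partial_i\psi)\partial_j-(\partial_j\psi)\partial_i,\qquad \psi\in\{w,\chi y_1,\dots,\chi y_n\}.
$$
These fields are divergence free, commute with $\partial_t$, and annihilate $w$ near $\partial\Omega$. Outside the collar they span all directions, and in the collar they do so together with $\partial_\nu=\nu\cdot\nabla$.

For a product $Z^I$ of at most $m$ of them, let $q_I=Z^Iq$ and $W_I=\mathcal L_Z^IW$, where $\mathcal L$ is the Lie derivative. Then $\operatorname{div}W_I=Z^I\operatorname{div}W$, and $W_I\cdot\nu=Z^I(W\cdot\nu)$ on $\Gamma$. We regard the first equation in (3.4) as an equation for one forms, so that $\mathcal L_Z^I\nabla q=\nabla q_I$. This gives
$$
G\,\partial_t^2W_I+\nabla q_I=f_I,\qquad \mu^2\kappa q_I+\operatorname{div}W_I=\mu g_I,\qquad q_I|_\Gamma=(\alpha W_I+\delta\,\partial_tW_I)\cdot\nu+\gamma_I,
$$
where
$$
f_I=\mathcal L_Z^I(B_1W_t+B_0W+f)-[\mathcal L_Z^I,G]W_{tt},\quad g_I=Z^Ig-\mu[Z^I,\kappa]q,\quad \gamma_I=[Z^I,\alpha](W\cdot\nu).
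$$
The function $\gamma_I$ is defined in all of $M$. In each commutator at most $m-1$ of the fields act on the unknown. By Leibniz' rule, with the coefficients estimated in $L^\infty$,
$$
\|f_I\|_0+\|\partial_tg_I\|_0+\|\gamma_I\|_1\le CR_m.
$$
The pair $(W_I,q_I-\gamma_I)$ satisfies the boundary condition in (3.4). It solves the two equations with $B_0=B_1=0$ and with $f_I-\nabla\gamma_I$ and $g_I-\mu\kappa\gamma_I$ in place of $f$ and $g$. Lemma 3.2, together with (3.5) for $\gamma_I$, therefore gives
$$
\beta\big(\|\partial_tW_I\|_0+\mu\|q_I\|_0\big)\le CR_m. \tag{3.6}
$$

*The curl.* Let $m\ge1$, $u=W_t$ and $\omega=\operatorname{curl}(Gu)$. Then $\omega_t=\operatorname{curl}(G_tu+B_1u+B_0W+f)$, so by (3.5)
$$
\beta\|\omega\|_{m-1}\le CR_m. \tag{3.7}
$$

*Normal derivatives.* The equations give
$$
\operatorname{div}u=\mu g_t-\mu\,\partial_t(\kappa\,\mu q),\qquad \nabla(\mu q)=\mu(-Gu_t+B_1u+B_0W+f).
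$$
In the collar the map $b\mapsto(\nu\cdot b,\ \nu\wedge Gb)$ has a uniformly bounded left inverse, because $G$ is positive. Hence $\partial_\nu u$ is determined by $\operatorname{div}u$, $\omega$, the $Zu$ and $u$. It follows that $\partial_\nu(u,\mu q)$ is a linear combination of
$$
Z(u,\mu q),\quad \omega,\quad u,\quad W,\quad \mu q,\quad f,\quad g_t.
$$
The coefficients are smooth functions of $\mu$, of $y$, and of the coefficients in (3.4) and their first derivatives.

Apply $\partial_\nu^iZ^I$, with $i+|I|\le m-1$, to this identity and use induction on $i$. Terms where a derivative falls on a coefficient, and terms from commuting vector fields, are bounded by $CR'_m$. We obtain
$$
\|u\|_m+\mu\|q\|_m\le C\sum_{|I|\le m}\big(\|\partial_tW_I\|_0+\mu\|q_I\|_0\big)+C\|\omega\|_{m-1}+CR_m'.
$$
For $m=0$ this holds trivially, without the curl term. Combining it with (3.5)–(3.7) gives $E_m\le C\beta^{-1}E_m+CR_m'$. Thus $E_m\le CR'_m$ for large $\beta$. The lemma follows by induction on $m$, using $N_iN_j\le CN_{i+j}$. ∎

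**Lemma 3.4.** *If $\mu>0$ and $\delta>0$, then (3.4) has a flat solution for all flat $f,g$.*

*Proof.* We use the following result of Guès [Gu] and Secchi [Se]. Consider a linear symmetric hyperbolic system with smooth coefficients on $[t_0,T]\times\overline\Omega$, with boundary matrix of constant rank on the boundary and a smooth maximal nonnegative boundary condition. If the right hand side is flat, then there is a flat solution.

Extend the coefficients and $f,g$ to such a cylinder, keeping $G$ and $\kappa$ positive, and set $b=\alpha/\delta$. For unknowns $(W,u,q)$ consider
$$
\begin{aligned}
W_t&=u-bW,\\
Gu_t+\nabla q&=(bG+B_1)(u-bW)+(b_tG+B_0)W+f,\\
(\mu^2\kappa q)_t+\operatorname{div}u&=W\cdot\nabla b+b(\mu g-\mu^2\kappa q)+\mu g_t,
\end{aligned}
$$
with $q=\delta\,u\cdot\nu$ on the boundary. The boundary form is $2q\,u\cdot\nu$. It has rank two and one negative eigenvalue, and it is nonnegative under this single condition. So there is a flat solution.

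The function $\phi=\mu^2\kappa q+\operatorname{div}W-\mu g$ satisfies $\phi_t=-b\phi$, hence it vanishes. The other two equations in (3.4) follow by substituting $u=W_t+bW$. ∎

*Proof of Theorem 3.1.* Extend $g$, first in $t$ and then in $y$, and integrate in $y_1$. This gives a flat $W^g$ with $\operatorname{div}W^g=g$ in $M$, which satisfies a bound of the form (3.3). Subtracting $(W^g,\alpha W^g\cdot\nu)$ from the unknowns changes $f$ and replaces $g$ by $-\mu^2\kappa\alpha W^g\cdot\nu$. We are thus reduced to (3.4) with $\delta=0$.

If $\mu>0$ we use Lemma 3.4 and let $\delta\to0$. By Lemma 3.3 a subsequence converges in $C^\infty(M)$ to a solution. By the Sobolev and interpolation inequalities, (3.3) holds for $W$ and $\mu q$. The first equation then gives it for $\nabla q$.

It remains to bound the time derivatives of $q$ uniformly in $\mu$. The function $\phi=\partial_t^j(q-\alpha W\cdot\nu)$ vanishes on $\Gamma$. Each point of $M$ is joined to $\Gamma$ by a curve of bounded length in a surface $t-t_0=r(\tau(y)-t_0)$, $0\le r\le1$. Since $|\nabla\tau|\le C\mu$ by (3.2), we get $\sup|\phi|\le C\sup(|\nabla\phi|+\mu|\phi_t|)$. This proves (3.3).

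If $\mu=0$, then (3.2) holds with the same coefficients for every positive $\mu$, and we obtain a solution as a limit.

Finally, if $f=g=0$ then $W=0$ by Lemma 3.3. Hence $\nabla q=0$ and $q|_\Gamma=0$, and the last inequality for $\phi$, with $\mu q=0$, gives $q=0$. ∎

## 4. The Nash–Moser argument with a free final surface

We use Hamilton's implicit function theorem with quadratic error [Ha, Part III, Theorem 3.3.1]. Let $\Psi(Y,z)$ be a smooth tame map between tame Fréchet spaces, defined near a zero $(Y_0,z_0)$. Suppose that
$$
\partial_Y\Psi(Y,z)\,\mathcal V(Y,z)k=k+\mathcal Q(Y,z)\{\Psi(Y,z),k\}, \tag{4.1}
$$
where $\mathcal V$ is linear in $k$, $\mathcal Q$ is bilinear, and both are smooth tame. The theorem states that every neighborhood of $Y_0$ contains a solution of $\Psi(Y,z)=0$, provided $z$ is sufficiently close to $z_0$.

We also use that if a smooth tame family of linear maps has a continuous tame family of inverses, then the inverses are smooth tame [Ha, Part II, Theorem 3.1.1].

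Let $\mathcal C=[t_0,T]\times\overline\Omega$. The smooth functions on $\mathcal C$ form a tame space, since Seeley's extension makes them a tame direct summand of the smooth functions on a torus. So do the flat functions: extend by zero to $t<t_0$, and retract by subtracting the Seeley extension of the restriction to $t\le t_0$.

Suppose that $\varepsilon\ge0$, $\mu\in[-1,1]$, $\vartheta\in\mathbb R$, $U\in C^\infty(\mathcal C)$ and a flat function $R$ are smooth tame functions of a parameter $z$ in a tame space. For flat $Y$ set
$$
P(Y,z)=\int_0^1\Phi'(U+s\vartheta Y)Y\,ds+R.
$$
Then
$$
\vartheta P=\Phi(U+\vartheta Y)-\Phi(U)+\vartheta R. \tag{4.2}
$$
We shall take $\vartheta=1$ except in section 8.

Assume that at $(Y_0,z_0)$ the function $U+\vartheta Y$ satisfies (1.7) in $t\ge t_0$, with $t_0<\tau<T$, and that $J>0$ in $M_\tau$. By the ordinary implicit function theorem the same holds for all nearby $(Y,z)$, with a nearby $\tau=\tau(Y,z)$.

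**Proposition 4.1.** *Suppose in addition that $P(Y_0,z_0)=0$ in $M_\tau$, and that $|F^{-T}\nabla\tau|\le|\mu|$ on $\Sigma$ for all $(Y,z)$ near $(Y_0,z_0)$. Then, given a neighborhood of $Y_0$, for every $z$ sufficiently close to $z_0$ there is a $Y$ in it with $P(Y,z)=0$ in $M_{\tau(Y,z)}$.*

*Proof.* Let $\Theta(r,y)=(t_0+r(\tau(y)-t_0),y)$ and $\Psi(Y,z)=P(Y,z)\circ\Theta$. This is a smooth function on $[0,1]\times\overline\Omega$ which is flat at $r=0$. The function $\tau$ is obtained by inverting $(t,y)\mapsto(H(t,y),y)$ near $\Sigma$ and setting $H=0$. Inversion, composition and nonlinear differential operators are smooth tame [Ha, Part II, §2]. Hence so are $\tau$ and $\Psi$.

The chain rule gives
$$
\partial_Y\Psi\,\delta Y=\big(\Phi'(U+\vartheta Y)\,\delta Y\big)\circ\Theta+\frac{\delta\tau}{\tau-t_0}\,r\partial_r\Psi,\qquad \delta\tau=-\vartheta\,\frac{\delta H}{H_t}\Big|_\Sigma. \tag{4.3}
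$$

The coefficients (2.5) satisfy (3.1) and (3.2) with one $K$ for all nearby $(Y,z)$. Indeed, $H\ge0$ in $M$, $H_t<0$ in a fixed neighborhood of $\Sigma$, and $H$ has a positive lower bound in the rest of $M$. Thus
$$
H_t\le CH\quad\text{in }M, \tag{4.4}
$$
which gives the conditions on $\alpha$, uniformly in $\varepsilon\ge0$. On $\Sigma$ we have $e'=1$, so the last condition in (3.2) is $|F^{-T}\nabla\tau|\le|\mu|$.

Division by $w$ of a function vanishing on $\Gamma$ costs one derivative. So by Theorem 3.1 the operators
$$
L\phi=\big(\Phi'(U+\vartheta Y)(\phi\circ\Theta^{-1})\big)\circ\Theta
$$
are invertible on the flat functions on $[0,1]\times\overline\Omega$, with tame bounds. The identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$ shows that the inverses depend continuously on $(Y,z)$. They are therefore smooth tame.

Let $\mathcal Vk$ be the Seeley extension of $L^{-1}k$ to $r\ge0$, composed with $\Theta^{-1}$. The last term in (4.3) is bilinear in $\Psi$ and $\delta Y$, so (4.1) holds and Hamilton's theorem applies. ∎

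**Proposition 4.2.** *Let $\mu=1$ and $t_0=0$. Suppose that $U_0\in C^\infty(\mathcal C)$ solves $\Phi=0$ in $M_{\tau_0}$ for $\varepsilon=\varepsilon_0\ge0$, where $0<\tau_0<T$, and that $J>0$, (1.7) and (1.8) hold there. Let $\varepsilon\ge0$ be close to $\varepsilon_0$, and let $(X,X_t,H)|_{t=0}$ be data which are close to those of $U_0$ and compatible for this $\varepsilon$. Then there is a solution with these data in a region $M_\tau$, satisfying (1.7) and (1.8). The solution, suitably extended to $\mathcal C$, and $\tau$ converge in $C^\infty$ to $U_0$ and $\tau_0$ as $\varepsilon$ and the data converge.*

*Proof.* The equations determine $\partial_t^j(X,h)|_{t=0}$ as continuous functions of $\varepsilon$ and the data. By compatibility we can divide by $w$, so they also determine $\partial_t^j(X,H)|_{t=0}$. Let $c_j$ be the difference between this and $\partial_t^jU_0|_{t=0}$, and set
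$$
U=U_0+\sum_j\chi(t/r_j)\,c_j\,t^j/j!,
$$
where $\chi\in C_0^\infty(\mathbb R)$ equals $1$ near $0$. Given $m$, take $r_j=1$ for $j\le m$. For $j>m$ take $r_j$ so small that the $j$th term has $C^{j-1}$ norm less than $2^{-j}$. Then $U$ is smooth. It lies in any prescribed neighborhood of $U_0$ if $m$ is large and $\varepsilon$ and the data are close enough.

By construction $\Phi(U)$ is flat. Let $R$ be $\Phi(U)$ times a fixed cutoff which equals $1$ near $M_{\tau_0}$ and is supported where $\Phi(U)$ is defined. Apply Proposition 4.1 with $z=(s,U,R)$, $\varepsilon=s^2$, $\vartheta=1$ and $Y_0=0$. Its hypothesis on $\nabla\tau$ holds because (1.8) is strict. By (4.2), $\Phi(U+Y)=0$ in $M_\tau$. Since $Y$ is flat, the data are unchanged. ∎

## 5. The continuation as dust and its stability

Take data in $\mathcal O$. Differentiating (1.9) in $y$, the terms with $\nabla\tau$ cancel and we get
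$$
F(t,y)=\big(I+(t-\tau)S\big)F(\tau,y),\qquad t\ge\tau(y). \tag{5.1}
$$
Thus $x$ is $C^1$, and smooth on each side of $\Sigma$. By (1.10) each $x(t,\cdot)$ is an embedding, and so is $V$. Define $v=x_t$ and $\rho=\rho_0J_0/J$ in the body, and $\rho=0$ outside it. Since $\rho=1$ on $\Sigma$, (5.1) and (1.11) give for $t>\tau$
$$
\rho=\frac1{\det(I+(t-\tau)S)}<1,\qquad \operatorname{div}_xv=\partial_t\ln J\ge0. \tag{5.2}
$$
Hence the pressure vanishes for $t\ge\tau$, and $\rho=O(t^{-n})$.

It follows that $p(\rho)$ is Lipschitz continuous in the whole space, and that $\rho x_{tt}+\nabla_xp=0$ almost everywhere in the body. Changing variables from $x$ to $y$ in the weak formulation shows that (1.1) holds. Since $p=\rho Q'-Q$, the time derivative of the energy is $-\int\operatorname{div}_x(pv)\,dx=0$. This proves (i), (iii) and (iv) of Theorem 1.1.

**Proposition 5.1.** *$\mathcal O$ is open in $\mathcal X$.*

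*Proof.* By Proposition 4.2 with $\varepsilon=1$, nearby data have nearby solutions satisfying (1.7) and (1.8). By (5.1) the change in $F(t,y)$ is $o(1)(1+t)$, uniformly in $t\ge0$ and $y$. Two points $y,y'\in\overline\Omega$ are joined in $\overline\Omega$ by a curve of length at most $C|y-y'|$. So (1.10) persists.

By (2.3) the change in $\sigma_1(S)$ is $o(1)\,w$, and the change in the other $\sigma_k(S)$ is $o(1)$. The left side of (1.11) therefore changes by $o(1)(w+s+s^{n-1})$, so (1.11) persists. ∎

## 6. Uniqueness among admissible solutions

Fix $T>0$. In this section derivatives are Eulerian and $D_t=\partial_t+v\cdot\nabla$. We denote the solution of section 5 by $(\bar\rho,v)$, and another admissible solution with the same data by $(\rho,u)$. The latter might carry mass into the vacuum, so we first extend $v$ and the enthalpy.

**Lemma 6.1.** *There are Lipschitz functions $v,k$ on $[0,T]\times\mathbb R^n$, constant for large $|x|$, which in the body equal the velocity and $h(\bar\rho)$. Outside the body $k\le0$, and almost everywhere there*
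$$
|D_tv+\nabla k|^2\le C|k|,\qquad -D_tk\le C|k|,\qquad -\operatorname{div}v\le C|k|^{1/2}. \tag{6.1}
$$

*Proof.* Extend the liquid solution $(x,H)$ smoothly to a neighborhood of $M$. Extend $\tau$ as the zero of $H$, and define $x$ for $t\ge\tau$ by (1.9). On a slightly larger domain than $\Omega$ the maps $x(t,\cdot)$, $t\le T$, are still $C^1$ embeddings, and (1.7) and (4.4) still hold. In the collar where $w<0$ set
$$
v=x_t,\qquad k=wH\,\mathbf 1_{\{t<\tau\}}-w^2.
$$
Then $|k|=|w|H\,\mathbf 1_{\{t<\tau\}}+w^2$.

On each side of $t=\tau$ the quantities $D_tv+\nabla k$ and $\operatorname{div}v$ are smooth up to $w=0$. At $w=0$ the first vanishes. The second vanishes there for $t<\tau$ and is nonnegative for $t>\tau$, by (5.2). So $|D_tv+\nabla k|\le C|w|$ and $-\operatorname{div}v\le C|w|$. Also $-D_tk=|w|\,D_tH\,\mathbf 1_{\{t<\tau\}}\le C|k|$ by (4.4). This proves (6.1) in the collar.

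Finally replace $(v,k)$ by $(\chi v,\ \chi k-(1-\chi))$, where $0\le\chi(y)\le1$ is a cutoff equal to $1$ near $\overline\Omega$. Where $\chi\ne1$ we have $k\le-c<0$, so (6.1) is trivial there. ∎

Define the relative energy by
$$
\mathcal E(t)=\int\Big(\tfrac12\rho|u-v|^2+\mathcal G(\rho)\Big)dx,\qquad \mathcal G(\rho)=Q(\rho)-k\rho+p(\bar\rho).
$$
In the liquid $\mathcal G=Q(\rho)-Q(\bar\rho)-Q'(\bar\rho)(\rho-\bar\rho)$. Elsewhere $\mathcal G=Q(\rho)+|k|\rho$. Thus $\mathcal G\ge0$, and $\mathcal E(0)=0$.

By (1.5) all the fluxes in (1.1) are integrable. Hence mass is conserved, and by mollification we may use Lipschitz test functions that are constant for large $|x|$. Test the momentum equation with $-v$ and the continuity equation with $\frac12|v|^2-k$. Add the energy inequality and the identity
$$
\frac d{dt}\int p(\bar\rho)\,dx=\int\big(\bar\rho\,D_tk+p(\bar\rho)\operatorname{div}v\big)\,dx.
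$$
With $d=u-v$ we obtain, for almost every $t$,
$$
\mathcal E(t)\le\int_0^t\!\!\int\Big(-\rho\,d\cdot(d\cdot\nabla)v-\rho\,d\cdot(D_tv+\nabla k)+\mathcal R\Big)\,dx\,dt', \tag{6.2}
$$
where
$$
\mathcal R=-(\rho-\bar\rho)D_tk-\big(p(\rho)-p(\bar\rho)\big)\operatorname{div}v.
$$
The first term in (6.2) is at most $C\rho|d|^2$. The second vanishes in the body, and outside it is at most $C\rho(|d|^2+|k|)$ by (6.1). We claim that $\mathcal R\le C\mathcal G$.

*In the liquid* we have $D_tk=-p'(\bar\rho)\operatorname{div}v$, so
$$
\mathcal R=-\big(p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)\big)\operatorname{div}v.
$$
For $\rho$ in a bounded subset of $[1,\infty)$ this is $O((\rho-\bar\rho)^2)=O(\mathcal G)$. For large $\rho$ we have $\mathcal G\ge c(\rho+Q)$ and we use (1.5). For $\rho<1$ both $\mathcal R$ and $\mathcal G$ are affine in $\rho$:
$$
\mathcal R(\rho)=\mathcal R(1)+(1-\rho)D_tk,\qquad \mathcal G(\rho)=\mathcal G(1)+(1-\rho)k.
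$$
The claim then follows from $D_tk\le Ck$, which is (4.4).

*In the dust* $k=0$, and $\mathcal R=-p(\rho)\operatorname{div}v\le0$ by (5.2).

*Outside the body* (6.1) gives $\mathcal R\le C\rho|k|+Cp(\rho)|k|^{1/2}$. The last term vanishes for $\rho\le1$. For $1\le\rho\le2$ we have $p\le CQ^{1/2}$, and for $\rho\ge2$ we have $p\le CQ$. In both cases it is at most $C(Q+\rho|k|)$.

Thus $\mathcal E(t)\le C\int_0^t\mathcal E\,dt'$, and $\mathcal E=0$. In particular $\rho u=\rho v$. So $\rho$ and $\bar\rho$ solve the same linear continuity equation, with a Lipschitz velocity and the same data, and therefore $\rho=\bar\rho$. This proves Theorem 1.1(ii).

## 7. Existence of initial data near the state of rest

We now prove Theorem 1.2. It shows that $\mathcal O$ is not empty, which completes the proof of Theorem 1.1.

Let $\mu=1$. The function $U_0=(\int_0^tv\,dt,\ H)$ solves $\Phi=0$ for $\varepsilon=0$. Apply Proposition 4.2 with $\varepsilon_0=0$. If $m$ is large and $\delta,\varepsilon$ are small, then all data in $\mathcal X$ satisfying (1.13) have a solution of the form (2.2), with (1.7) and (1.8), as close to $U_0$ as we wish.

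In particular $\tilde V=X_t(\tau(y),y)$ is close to $V$ in $C^1$, so it satisfies (1.12) with uniform constants. The difference $x(t,y)-y-\varepsilon t\tilde V(y)$ is $O(\varepsilon)$ in $C^1(\overline\Omega)$, uniformly for $t\ge0$. This gives (1.10). By (2.3) we have $\sigma_1(S)\ge c\varepsilon w$, and by (1.12) we have $\sigma_k(S)\ge c\varepsilon^k$ for $k\ge2$. This gives (1.11). So these data lie in $\mathcal O$.

Next we show that compatible data satisfying (1.13) exist. Choose $t_0<0$ with $H>0$ for $t_0\le t\le0$. Let $\chi(t)$ vanish near $t_0$ and equal $1$ for $t\ge0$. Apply Proposition 4.1 with
$$
\varepsilon=z^2,\qquad \vartheta=1,\qquad U=U_0,\qquad R=\chi\,\Phi(U_0),\qquad (Y_0,z_0)=(0,0).
$$
For small $\varepsilon$ we get a small $Y$ with $\Phi(U_0+Y)=0$ for $0\le t\le\tau$. The values of this smooth solution at $t=0$ are compatible to all orders, and they give data in $\mathcal X$ satisfying (1.13).

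It remains to find $(v,h)$. Let $\varphi>0$ be the first Dirichlet eigenfunction, $-\Delta\varphi=\omega^2\varphi$. By Hopf's lemma $\varphi/w>0$ on $\overline\Omega$. Let $B$ be a real matrix with
$$
\det(I+sB)=1+s^2+s^3+\dots+s^n.
$$
Then $\operatorname{tr}B=0$, and for any $\Lambda$
$$
h=\cos(\omega t)\,\varphi,\qquad v=\Lambda By-\omega^{-1}\sin(\omega t)\nabla\varphi
$$
solves the acoustic equations. Condition (1.7) holds with $\tau=\pi/(2\omega)$, and $V=\Lambda By-\omega^{-1}\nabla\varphi$.

Since $B$ and all $I+sB$, $s\ge0$, are invertible, we have $|(I+sB)b|\ge c(1+s)|b|$ for all vectors $b$. Moreover $\sigma_k(\partial V)=\Lambda^k+O(\Lambda^{k-1})$ for $k\ge2$. Hence (1.12) holds for large $\Lambda$. ∎

## 8. Existence of initial data near affine motions

We prove Theorem 1.3. We take $\varepsilon=1$, so that $U_0=(A(t)y-y,\ \lambda(t))$ solves $\Phi=0$ for $\mu=0$. Choose $t_0<0$ with $\lambda>0$ on $[t_0,0]$, and let $\chi$ be as in section 7.

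The matrix $L=A'A^{-1}$ satisfies $\operatorname{tr}L=0$ and $L'+L^2=\lambda(AA^T)^{-1}$. Hence
$$
\lambda\operatorname{tr}(AA^T)^{-1}=\operatorname{tr}L^2. \tag{8.1}
$$
At $t_*$ we get $\operatorname{tr}L^2=0$ and $0>(\operatorname{tr}L^2)'=-2\operatorname{tr}L^3=-6\det L$. Therefore
$$
\det(I+sL(t_*))=1+s^3\det L(t_*),\qquad \det L(t_*)>0. \tag{8.2}
$$
This is on the borderline of (1.11), since $\sigma_1=\sigma_2=0$. We move to the right side of it by bending the front slightly.

**Lemma 8.1.** *For $\mu=0$ the equation $\Phi'(U_0)U_1=0$ has a smooth solution $U_1=(\xi,H_1)$ with $H_1(t_*,\cdot)=w$.*

*Proof.* With $\xi=AW$ and $\tilde L=A^{-1}A'$, it suffices to solve
$$
W_{tt}+2\tilde LW_t+(A^TA)^{-1}\nabla(wH_1+\lambda\,y\cdot W)=0,\qquad \operatorname{div}W=0. \tag{8.3}
$$
We look for polynomials $W$ and $H_1$ in $y$, of degree at most $3$ and $2$. By the maximum principle, $H_1\mapsto\operatorname{div}\big((A^TA)^{-1}\nabla(wH_1)\big)$ is injective on the polynomials of degree at most $2$, and hence bijective. So the divergence of (8.3) determines $H_1$ from $(W,W_t)$. Then (8.3) becomes a linear ordinary differential equation for divergence free fields of degree at most $3$.

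At $t_*$ take $W=0$ and $W_t=(\partial_2\psi,-\partial_1\psi,0)$, with $\psi$ of degree at most $4$. Then $H_1(t_*)=w$ provided that
$$
2\big((\tilde Le_1\cdot\nabla)\partial_2-(\tilde Le_2\cdot\nabla)\partial_1\big)\psi=-\operatorname{div}\big((A^TA)^{-1}\nabla w^2\big).
$$
The operator on the left vanishes only if $\tilde L$ is a multiple of the identity on the span of $e_1$ and $e_2$. This is excluded, because $\tilde L$ is similar to $L$, which has distinct eigenvalues by (8.2). A nonzero homogeneous second order operator with constant coefficients maps the polynomials of degree at most $4$ onto those of degree at most $2$, since its adjoint in the Fischer inner product is multiplication by its symbol. So $\psi$ exists. ∎

Let $\theta>0$ be a small constant, to be fixed before $\mu$. We apply Proposition 4.1 with $z=\mu$, $z_0=0$ and
$$
U=U_0+\theta\mu U_1,\qquad \vartheta=\mu^2,\qquad R=\mu^{-2}\chi\,\Phi(U).
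$$
By Lemma 8.1 we have $\Phi(U)=O(\mu^2)$, so $R$ is smooth in $\mu$. At $\mu=0$ the equation $P=0$ is the linear equation $\Phi'(U_0)Y=-R$ on $[t_0,t_*]\times\overline\Omega$. It has a flat solution by Theorem 3.1, and we let $Y_0$ be an extension of it to $\mathcal C$.

Uniformly for $Y$ near $Y_0$, the function $H=\lambda+\theta\mu H_1+O(\mu^2)$ vanishes at
$$
\tau=t_*+\frac{\theta\mu\,w}{|\lambda'(t_*)|}+O(\mu^2)\quad\text{in }C^2(\overline\Omega).
$$
Hence $|F^{-T}\nabla\tau|\le|\mu|/2$ if first $\theta$ and then $\mu$ are small. Proposition 4.1 and (4.2) now give solutions $U_0+\theta\mu U_1+\mu^2Y$ of $\Phi=0$ on $0\le t\le\tau$, where we can arrange that $Y\to Y_0$ as $\mu\to0$. For $\mu>0$ the corresponding solutions (2.2) satisfy (1.7) and (1.8), and they converge as stated in the theorem.

It suffices to verify (1.10) and (1.11) in the scaled time. The limit motion is $A(t)y$ for $t\le t_*$ and $(I+(t-t_*)L(t_*))A(t_*)y$ afterwards. It satisfies (1.10) by (8.2), and (1.10) persists for small $\mu$ as in Proposition 5.1.

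For (1.11) we must bound $\sigma_1+2\sigma_2s+3\sigma_3s^2$ from below. By (2.3) and (8.2), for small $\mu$,
$$
\sigma_1\ge\tfrac12|\lambda'(t_*)|\,\mu^2w,\qquad \sigma_3\ge\tfrac12\det L(t_*),\qquad S=\partial_xX_t+O(\mu^2). \tag{8.4}
$$
The divergence of the momentum equation is
$$
\partial_t\operatorname{div}_xX_t+\operatorname{tr}(\partial_xX_t)^2+\Delta_xh=0,
$$
and its first term is $O(\mu^2)$ by (2.1). Therefore $\sigma_2=\frac12\Delta_xh+O(\mu^2)$. On $\Sigma$ we have $H=0$, while the space derivatives of $H$ equal those of $\theta\mu w$ up to $O(\mu^2)$. It follows that
$$
\sigma_2=\theta\mu\big(|\nabla_xw|^2+\tfrac12w\Delta_xw\big)+O(\mu^2),\qquad\text{where }x=A(t_*)y.
$$

The expression in parentheses is positive on $\{0\le w\le w_0\}$, for some $w_0>0$ independent of $\theta$ and $\mu$. On this set $\sigma_2\ge c\theta\mu$, and (1.11) follows from (8.4). Where $w\ge w_0$ we have $\sigma_2^2\le C\theta^2\mu^2\le\sigma_1\sigma_3$, if $\theta$ is small enough and then $\mu$ is small. There
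$$
\sigma_1+2\sigma_2s+3\sigma_3s^2\ge\tfrac12\sigma_1+\sigma_3s^2,
$$
which again gives (1.11). So the data lie in $\mathcal O$.

Finally we check the hypothesis for the spheroids. Here $A$ acts on the horizontal plane as a rotation through an angle $\phi(t)$ times a radius $r(t)$, and on the axis as $r^{-2}$. The solution exists for all time, being a geodesic of $SL(3)\subset\mathbb R^9$. From (1.14) we get
$$
r^2\phi'=\ell,\qquad r''=\frac{\ell^2}{r^3}+\frac\lambda r,\qquad \operatorname{tr}L^2=\frac{6(rr')^2-2\ell^2}{r^4},
$$
with a constant $\ell\ne0$. By (8.1), contraction with positive pressure means that $rr'<-|\ell|/\sqrt3$. As long as this holds, $r$ decreases and $(rr')'\ge\ell^2/r(0)^2$. So $rr'$ reaches $-|\ell|/\sqrt3$ at a finite time $t_*$ with positive derivative, and $\lambda$ has a simple zero there. ∎

## References

[A] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989).

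[C1] D. Christodoulou, Self-gravitating relativistic fluids: a two-phase model, *Arch. Rational Mech. Anal.* 130 (1995).

[C2] D. Christodoulou, Self-gravitating relativistic fluids: the continuation and termination of a free phase boundary, *Arch. Rational Mech. Anal.* 133 (1996).

[CLi] D. Christodoulou and A. Lisibach, Self-gravitating relativistic fluids: the formation of a free phase boundary in the phase transition from hard to soft, arXiv:1411.4888.

[CHS] D. Coutand, J. Hole and S. Shkoller, Well-posedness of the free-boundary compressible 3-D Euler equations with surface tension and the zero surface tension limit, *SIAM J. Math. Anal.* 45 (2013).

[Da] C. Dafermos, The second law of thermodynamics and stability, *Arch. Rational Mech. Anal.* 70 (1979).

[DP] R. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, *Indiana Univ. Math. J.* 28 (1979).

[Di] G. Lejeune Dirichlet, Untersuchungen über ein Problem der Hydrodynamik, *J. Reine Angew. Math.* 58 (1861).

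[E] D. Ebin, The equations of motion of a perfect fluid with free boundary are not well posed, *Comm. Partial Differential Equations* 12 (1987).

[GLL] D. Ginsberg, H. Lindblad and C. Luo, Local well-posedness for the motion of a compressible, self-gravitating liquid with free surface boundary, *Arch. Ration. Mech. Anal.* 236 (2020).

[Gr] M. Grassin, Global smooth solutions to Euler equations for a perfect gas, *Indiana Univ. Math. J.* 47 (1998).

[Gu] O. Guès, Problème mixte hyperbolique quasi-linéaire caractéristique, *Comm. Partial Differential Equations* 15 (1990).

[HJ] M. Hadžić and J. Jang, Expanding large global solutions of the equations of compressible fluid mechanics, *Invent. Math.* 214 (2018).

[Ha] R. Hamilton, The inverse function theorem of Nash and Moser, *Bull. Amer. Math. Soc.* 7 (1982).

[L] H. Lindblad, Well posedness for the motion of a compressible liquid with free surface boundary, *Comm. Math. Phys.* 260 (2005).

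[LL] H. Lindblad and C. Luo, A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit, *Comm. Pure Appl. Math.* 71 (2018).

[LXZ] T. Luo, Z. Xin and H. Zeng, Well-posedness for the motion of physical vacuum of the three-dimensional compressible Euler equations with or without self-gravitation, *Arch. Ration. Mech. Anal.* 213 (2014).

[LZ] T. Luo and R. Zhang, Hadamard local well-posedness for compressible liquids with a free surface, arXiv:2609.40163.

[Se] P. Secchi, The initial-boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity, *Differential Integral Equations* 9 (1996).

[Sr] D. Serre, Solutions classiques globales des équations d'Euler pour un fluide parfait compressible, *Ann. Inst. Fourier* 47 (1997).

[SS] S. Shkoller and T. Sideris, Global existence of near-affine solutions to the compressible Euler equations, *Arch. Ration. Mech. Anal.* 234 (2019).

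[Si] T. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum, *Arch. Ration. Mech. Anal.* 225 (2017).

[Su] Q. Su, On the transition of the Rayleigh–Taylor instability in 2d water waves, arXiv:2007.13849.

[T] Y. Trakhinin, Local existence for the free boundary problem for nonrelativistic and relativistic compressible Euler equations with a vacuum boundary condition, *Comm. Pure Appl. Math.* 62 (2009).
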